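\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ch}{\operatorname{ch}}

\title{A Short Proof of Hadwiger's Conjecture\\ for Squares of $2$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadwiger's conjecture holds for a graph if the graph has a clique minor whose order is its chromatic number. Chandran, Issac and Zhou proved that the square of every $2$-tree has such a minor in which all branch sets induce paths. We give a short, self-contained proof of their theorem. It uses two lemmas: a symmetric counting argument that determines the deepest part of a smallest counterexample, and a standard application of Kempe chains. The same proof covers all induced subgraphs of squares of $2$-trees.
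\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{clique minor of order $k$} in a graph $G$ is a family of $k$ disjoint nonempty vertex sets, called \emph{branch sets}, each inducing a connected subgraph and every two joined by an edge. We write $\eta(G)$ for the largest order of a clique minor in $G$, and $\chi(G)$ for the chromatic number of $G$. Hadwiger \cite{Had} made the following conjecture in 1943.

\begin{conjecture}
Every graph $G$ satisfies $\eta(G)\ge\chi(G)$.
\end{conjecture}

The inequality holds when $\chi(G)\le 6$ (see \cite{RST}), for line graphs \cite{RS}, and for quasi-line graphs \cite{CF}. A counterexample to the general statement was announced in 2026 \cite{OAI}, which leaves the problem of deciding which classes of graphs satisfy it.

The \emph{square} $G^2$ is obtained from $G$ by joining every two vertices at distance two. Chandran, Issac and Zhou \cite{CIZ} showed that the conjecture for squares of chordal graphs is equivalent to the whole conjecture, and then settled it for the squares of one natural family of chordal graphs. A \emph{$2$-tree} is a graph built from a single edge by repeatedly adding a vertex whose neighbors are the two ends of an existing edge. Their main result is the following.

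\begin{theorem}[\cite{CIZ}]
\label{thm:ciz}
If $T$ is a $2$-tree, then $T^2$ contains a clique minor of order $\chi(T^2)$ all of whose branch sets induce paths.
\end{theorem}

The proof in \cite{CIZ}, the only earlier one we know of, consists of twenty lemmas and three corollaries. The purpose of this paper is to give a proof with two short lemmas. It takes no extra work to allow induced subgraphs, so we prove the theorem in the following form.

\begin{theorem}
\label{thm:main}
If $T$ is a $2$-tree and $H$ is an induced subgraph of $T^2$, then $H$ contains a clique minor of order $\chi(H)$ all of whose branch sets induce paths.
\end{theorem}

If a new vertex may also be attached to a single existing vertex, the construction above produces the \emph{generalized $2$-trees}. Their squares are induced subgraphs of squares of $2$-trees, so we also recover the next result.

\begin{corollary}[\cite{CIZ}]
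\label{cor:gen}
If $G$ is a generalized $2$-tree, then $G^2$ contains a clique minor of order $\chi(G^2)$ all of whose branch sets induce paths.
\end{corollary}

Let us say what is borrowed and what is new. From \cite{CIZ} we take the plan of working at the deepest level of the $2$-tree and enlarging one of two cliques to a clique minor by means of Kempe chains. The difficulty is that a chain need not have a neighbor at every vertex of the clique. In \cite{CIZ} this is overcome by an analysis of one carefully chosen coloring, using a maximum bridging set, bridging sequences, the associated re-colorings, and a second family of Kempe chains.

We need none of these. In a smallest counterexample \emph{every} deepest vertex is critical, and comparing two of them shows that the $2$-tree hardly branches near its deepest level (Lemma~\ref{lem:one}). A chain that misses part of the clique can then be repaired by adding one vertex, of any color, and a degree count supplies enough such vertices. Lemma~\ref{lem:one} was suggested by the reductions of homogeneous pairs of cliques due to Chudnovsky and Ovetsky \cite{CO} and King and Reed \cite{KR}, and the single re-coloring in its proof is like the first step of Vizing's fan argument \cite{Viz}. No result from any of these papers is assumed.

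Graphs are finite and simple, and colorings are proper. We denote the open and closed neighborhoods of a vertex $x$ in $G$ by $N_G(x)$ and $N_G[x]$. A path may consist of one vertex.

Theorem~\ref{thm:main} is proved in section~\ref{sec:main} and Corollary~\ref{cor:gen} in section~\ref{sec:cor}. Section~\ref{sec:rem} comments on the scope of the argument.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

\subsection{Prelude}

Suppose that the theorem is false. Choose a counterexample $(T,H)$ with $|V(T)|$ minimum, and let $k=\chi(H)$. Every clique of $H$ has fewer than $k$ vertices, since otherwise singletons would serve as branch sets. In particular, $H$ is not complete. For each $x\in V(T)$, the set
$$
Q(x)=N_T[x]\cap V(H)
$$
is a clique of $H$.

Fix a construction of $T$. A vertex attached to the ends of an edge $xy$ is a \emph{child} of $xy$, and $\ch(xy)$ is the set of these children. The initial edge has \emph{level} $0$. If $xy$ has level $i$ and $w\in\ch(xy)$, then $wx$ and $wy$ have level $i+1$. Let $\ell$ be the largest level of an edge. Then $\ell\ge2$, as otherwise $T^2$ is complete.

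Call the children of edges of level $\ell-1$ \emph{leaves}. Edges of level $\ell$ have no children, so a leaf $p$ has just two neighbors in $T$, and they are adjacent. Hence $T-p$ is a $2$-tree and $(T-p)^2=T^2-p$. By minimality the theorem holds for $H-p$, so $\chi(H-p)<k$; in particular $p\in V(H)$. Since $\chi(H)=k$, for every leaf $p$ we have:
\begin{equation}
\label{eq:crit}
\begin{gathered}
\text{$H-p$ has a $(k-1)$-coloring, and every such coloring}\\
\text{uses all $k-1$ colors on $N_H(p)$.}
\end{gathered}
\end{equation}

Now let $xy$ be any edge of level $\ell-2$, and let $w\in\ch(xy)$. The neighbors of $w$ in $T$ are $x$, $y$ and the leaves in $\ch(wx)\cup\ch(wy)$. Therefore
\begin{align}
N_H[p]&=Q(x)\cup\ch(wy) &&\text{for } p\in\ch(wx), \label{eq:leaf}\\
N_H[w]&=Q(x)\cup Q(y) &&\text{if } w\in V(H). \label{eq:child}
\end{align}
By \eqref{eq:crit} every leaf $p$ satisfies $|N_H[p]|\ge k$, so \eqref{eq:leaf} gives
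\begin{equation}
\label{eq:deg}
|\ch(wy)|\ge k-|Q(x)|>0\qquad\text{if }\ch(wx)\ne\emptyset.
\end{equation}
All this also holds with $x$ and $y$ interchanged. Thus $\ch(wx)$ and $\ch(wy)$ are both empty or both nonempty. In the latter case we call $w$ \emph{active}.

\subsection{Active children}

\begin{lemma}
\label{lem:one}
An edge of level $\ell-2$ has at most one active child.
\end{lemma}

\begin{proof}
Suppose that such an edge $xy$ has distinct active children $w$ and $w'$. Take $p\in\ch(wx)$ and a $(k-1)$-coloring of $H-p$. Since $|Q(x)\setminus\{p\}|\le k-2$, some color $\gamma$ is missing from $Q(x)\setminus\{p\}$. By \eqref{eq:crit} and \eqref{eq:leaf}, $\gamma$ appears on $\ch(wy)$. So it does not appear on $\ch(w'y)$, these being disjoint subsets of the clique $Q(y)$.

By \eqref{eq:leaf} applied to $w'$, any one vertex $q\in\ch(w'x)$ can therefore be re-colored with $\gamma$. The old color of $q$ is then missing from $Q(x)\setminus\{p\}$, so by \eqref{eq:crit} and \eqref{eq:leaf} it too appears on $\ch(wy)$. Thus, in the original coloring, $\ch(wy)$ carries all colors of the clique $\ch(w'x)$ and the further color $\gamma$. Hence
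$$
|\ch(w'x)|<|\ch(wy)|.
$$
Interchanging $w$ with $w'$ and $x$ with $y$, the same argument gives $|\ch(wy)|<|\ch(w'x)|$, a contradiction.
\end{proof}

\subsection{Bichromatic paths}

\begin{lemma}
\label{lem:paths}
Let $p$ be a leaf with $N_H[p]=U\cup W$, where $U$ and $W$ are cliques containing $p$. Let $m=k-\max\{|U|,|W|\}$. Then $H$ has $m$ vertex-disjoint paths from $U\setminus W$ to $W\setminus U$ with no internal vertex in $U\cup W$.
\end{lemma}

\begin{proof}
Take a $(k-1)$-coloring of $H-p$. There are $m$ colors $\alpha_1,\dots,\alpha_m$ missing from $W\setminus\{p\}$, and $m$ colors $\beta_1,\dots,\beta_m$ missing from $U\setminus\{p\}$. By \eqref{eq:crit}, exactly one neighbor $a_i$ of $p$ has color $\alpha_i$, and $a_i\in U\setminus W$. Likewise exactly one neighbor $b_i$ of $p$ has color $\beta_i$, and $b_i\in W\setminus U$. In particular the $2m$ colors are distinct.

Consider the subgraph of $H-p$ induced by the colors $\alpha_i$ and $\beta_i$. Its component containing $a_i$ also contains $b_i$, since otherwise swapping the two colors on this component would remove $\alpha_i$ from $N_H(p)$, contrary to \eqref{eq:crit}. Choose a path from $a_i$ to $b_i$ in this component. It meets $U\cup W$ only in its ends, and the paths for different $i$ are disjoint because they have no color in common.
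\end{proof}

\subsection{Finale}

By the definition of $\ell$, some edge $ut$ of level $\ell-2$ has an active child $w$. Define
$$
W=\bigl(Q(u)\cap Q(t)\bigr)\cup\ch(wu)\cup\ch(wt).
$$
This is a clique of $H$, since any two of its vertices lie together in $Q(u)$, $Q(t)$ or $Q(w)$. If $ut$ were the initial edge, Lemma~\ref{lem:one} would give $V(H)=W$, but $H$ is not complete. So, interchanging $u$ and $t$ if necessary, we may assume that $u$ is a child of an edge $st$. Then $us$ also has level $\ell-2$. Put
$$
U=Q(u),\qquad B=\ch(wt),\qquad C=\ch(wu).
$$
If $us$ has an active child $w'$, put $B'=\ch(w's)$ and $C'=\ch(w'u)$. Otherwise put $B'=C'=\emptyset$. See Figure~\ref{fig:local}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  v/.style={circle,draw,inner sep=0pt,minimum size=6.5mm},
  b/.style={rectangle,rounded corners,draw,fill=gray!15,minimum width=10mm,minimum height=6mm}]
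\node[v] (u) at (0,0) {$u$};
\node[v] (t) at (-1.4,-1.5) {$t$};
\node[v] (s) at (1.4,-1.5) {$s$};
\node[v] (w) at (-2.6,0) {$w$};
\node[v] (w2) at (2.6,0) {$w'$};
\node[b] (C) at (-1.3,1.2) {$C$};
\node[b] (C2) at (1.3,1.2) {$C'$};
\node[b] (B) at (-3.7,-1.5) {$B$};
\node[b] (B2) at (3.7,-1.5) {$B'$};
\draw (u)--(t)--(s)--(u) (u)--(w)--(t) (u)--(w2)--(s);
\draw (u)--(C)--(w) (w)--(B)--(t) (u)--(C2)--(w2) (w2)--(B2)--(s);
\end{tikzpicture}
\caption{The $2$-tree $T$ near $u$. Boxes are sets of leaves. The other children of $ut$ and $us$ have degree two, and the rest of $T$ is attached at $s$ and $t$.}
\label{fig:local}
\end{figure}

Applying Lemma~\ref{lem:one} to $ut$ and to $us$, we get
$$
N_T[u]=\{u,s,t\}\cup\ch(ut)\cup C\cup\ch(us)\cup C'.
$$
The first two sets on the right lie in $N_T[t]$, and $C\subseteq W$. Hence
\begin{equation}
\label{eq:diff}
U\setminus W\subseteq\ch(us)\cup C'.
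\end{equation}
Also $W\setminus U=B$, so by \eqref{eq:leaf} any $p\in C$ satisfies $N_H[p]=U\cup W$. Let $P_1,\dots,P_m$ be the paths given by Lemma~\ref{lem:paths}, where $P_i$ runs from $a_i\in U\setminus W$ to $b_i\in B$.

Let $K$ be the larger of the cliques $U$ and $W$ (take $K=W$ in case of a tie), so that $|K|+m=k$. We construct disjoint paths $R_1,\dots,R_m$ in $H-K$ with the following property.
\begin{itemize}
\item[$(*)$] Every vertex of $K$ is adjacent to an end of each $R_i$, and for $i\ne j$ some end of $R_i$ is adjacent to some end of $R_j$.
\end{itemize}

\smallskip
\textit{Case A:} $K=W$.

Let $R_i=P_i-b_i$. This path starts at $a_i\in Q(u)$ and ends at a neighbor of $b_i$ outside $W$. That neighbor lies in $Q(t)$, because $N_H[b_i]=Q(t)\cup C$ by \eqref{eq:leaf}. Since $W\subseteq Q(u)\cup Q(t)$ and the vertices $a_i$ are pairwise adjacent, $(*)$ holds.

\smallskip
\textit{Case B:} $K=U$.

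By \eqref{eq:diff}, together with \eqref{eq:leaf} and \eqref{eq:child} for the edge $us$, we have $N_H[a_i]\subseteq U\cup Q(s)$. So the path $P_i-a_i$, which avoids $U$, meets $Q(s)$. Follow it from $b_i$ until it first reaches $Q(s)$, and call this subpath $R_i$.

If $C'\ne\emptyset$, we make one adjustment. The set $B'$ is contained in the clique $Q(s)$, it is disjoint from $U$, and $|B'|\ge k-|U|=m$ by \eqref{eq:deg}. Each $R_i$ meets $Q(s)$ only in its last vertex. We can therefore extend each $R_i$ that does not end in $B'$ by its own unused vertex of $B'$. The paths remain disjoint, and all of them now end in $B'$.

Every vertex of $U\cap W$ is adjacent to $b_i$, since $W$ is a clique. By \eqref{eq:diff}, any other vertex of $U$ belongs to $\ch(us)$ or to $C'$. It is adjacent to the last vertex of $R_i$, because both lie in $Q(s)$ in the first case and in $Q(w')$ in the second. As the vertices $b_i$ are pairwise adjacent, $(*)$ holds.

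\smallskip
In both cases, replace each $R_i$ by a shortest path between its ends in $H[V(R_i)]$. These paths are induced and still satisfy $(*)$. Their vertex sets, together with the singletons of $K$, form a clique minor of $H$ of order $m+|K|=k$ all of whose branch sets induce paths. This contradiction proves Theorem~\ref{thm:main}, and the case $H=T^2$ is Theorem~\ref{thm:ciz}. \qed

\section{Proof of Corollary \ref{cor:gen}}
\label{sec:cor}

We build a $2$-tree $T$ by following the construction of $G$, with one change. Whenever a vertex $v$ is to be attached to a single vertex $u$, choose a neighbor $x\in V(G)$ of $u$ that is already present, add an auxiliary vertex $z$ as a child of $ux$, and then add $v$ as a child of $uz$. Then $G$ is an induced subgraph of $T$. The only neighbors of $z$ in $T$ are $u$, $x$ and $v$, and these are pairwise at distance at most two in $G$. Hence $G^2=T^2[V(G)]$, and Theorem~\ref{thm:main} applies. \qed

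\section{Concluding remarks}
\label{sec:rem}

The proof of Lemma~\ref{lem:paths} works in any graph with a vertex whose deletion lowers the chromatic number and whose neighborhood is a union of two cliques. The structure of $2$-trees is needed to find such a vertex and to make the paths adjacent to all of the larger clique. By Lemma~\ref{lem:one}, each path in Case B has only the two sets $B$ and $B'$ to visit. It can do so with its two ends, and this is why the branch sets can be taken to be induced paths.

The argument does not settle the question raised in \cite{CIZ} about squares of $r$-trees with $r\ge3$. There the neighborhood of a deepest vertex is a union of $r$ cliques, and Lemma~\ref{lem:paths} no longer applies.

\end{document}
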